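\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\core}{core}

\title{Monochromatic nested sums and products in finite colorings of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for every finite coloring of $\Q$ and every $n$ there are distinct positive $x_1,\dots,x_n$ such that all numbers obtained from a subsequence by inserting plus signs, multiplication signs and brackets have the same color. This extends Hindman's finite sums and products pattern to expressions of arbitrary depth. The theorem holds in every infinite field and in the ring of algebraic integers, and it allows quotients, powers and shifted factors. The proof uses only the Hales--Jewett theorem and the finite Milliken--Taylor theorem.
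\end{abstract}

\section{Introduction}

Much of the work on patterns that mix addition and multiplication has been driven by a conjecture of Hindman \cite{Hi}.

\begin{conjecture}\label{conj}
For every finite coloring of $\N$ and every $n$ there are distinct $x_1,\dots,x_n$ whose nonempty subset sums and subset products all have the same color.
\end{conjecture}

Moreira \cite{Mo} found monochromatic sets $\{x,x+y,xy\}$ in every finite coloring of $\N$. Bowen \cite{Bo} found infinitely many monochromatic sets $\{x,y,x+y,xy\}$ in every $2$-coloring; see also \cite{ABS}. For any number of colors, the case $n=2$ was proved over large prime fields by Green and Sanders \cite{GS} and over $\Q$ by Bowen and Sabok \cite{BS}. Alweiss \cite{Al} then proved the conjecture over $\Q$ for all $n$, and a recent preprint of OpenAI \cite{OA} proves it over $\N$.

Each member of Hindman's pattern uses just one of the two operations. It is natural to ask whether they can also be nested, as in $x_1+(x_2+x_3)(x_4+x_5x_6)$; see \cite{Al} and \cite[Section 8]{KMRR} for related questions. Some mixed terms are known to be attainable. The method of \cite{Al} controls certain sums of products. The products of sums theorem of \cite{Bo} controls $(x_1+x_2)(x_3+x_4)$, though not together with $x_1x_2$ or $x_2+x_3$. For measurable colorings of the reals much more is true \cite{BHL}.

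We show that in a field the two operations can be nested to any depth. For nonempty finite $A,B\subset\N$ write $A<B$ if $\max A<\min B$. The \textbf{support} of an expression is the set of indices of its variables.

\begin{definition}\label{def:ordered}
The \textbf{ordered expressions} in $X_1,\dots,X_n$ are generated by the following rules.
\begin{enumerate}
\item Each $X_i$ is an ordered expression.
\item If $F,G$ are ordered expressions with disjoint supports, then so is $F+G$.
\item If $F,G$ are ordered expressions with $\supp F<\supp G$, then so is $F\cdot G$.
\end{enumerate}
\end{definition}

In particular, every way of inserting the signs $+$ and $\cdot$ and brackets into a subsequence of $X_1,\dots,X_n$ gives an ordered expression.

\begin{theorem}\label{main}
Let $R$ be an infinite field or the ring of all algebraic integers. For every finite coloring of $R$ and every $n\in\N$ there are distinct nonzero $x_1,\dots,x_n\in R$ such that
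$$\{E(x_1,\dots,x_n): E\text{ is an ordered expression}\}$$
is monochromatic. If $R=\Q$, the $x_i$ can be taken positive.
\end{theorem}

For $n=3$ this set consists of the subset sums and subset products together with
$$x_1x_2+x_3,\qquad x_1x_3+x_2,\qquad x_1+x_2x_3,\qquad x_1(x_2+x_3),\qquad (x_1+x_2)x_3.$$
To our knowledge this case is already new over $\Q$. Theorem \ref{main} contains the theorem of Alweiss. It does not contain the theorem of \cite{OA}, since our argument does not work in $\N$. It also leaves out products whose factors interleave, such as $x_2(x_1+x_3)$.

The same proof handles quotients, powers, shifted factors and colorings of tuples. Call a commutative ring $R\neq 0$ \textbf{unit-rich} if for every finite $Q\subset R$ there is an $r\in R$ such that $r+q$ is a unit for all $q\in Q$. The rings in Theorem \ref{main} are unit-rich. Given $M\in\N$ and a finite $Q\subset R$ containing $0$, define the \textbf{$(Q,M)$-expressions} as in Definition \ref{def:ordered}, but let rule (3) produce all of the expressions
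$$(F+q)^e\cdot G,\qquad q\in Q,\quad e\in\Z,\quad |e|\leq M.$$
To make evaluation always defined, we read a negative power of a non-unit as $0$. This never occurs at the sequences that we construct.

\begin{theorem}\label{general}
Let $R$ be unit-rich, let $Q\subset R$ be finite with $0\in Q$, and let $M,\ell,n\in\N$. For every finite coloring of $R^\ell$ there is a sequence $x\in R^n$ with distinct entries such that every $(Q,M)$-expression takes a unit value at $x$, and all tuples
$$(E_1(x),\dots,E_\ell(x)),$$
where the $E_h$ are $(Q,M)$-expressions with $\supp E_1<\dots<\supp E_\ell$, have the same color.
\end{theorem}

For $\ell=1$ and $n=2$ we obtain monochromatic sets
$$\{x,\ y,\ x+y\}\cup\{(x+q)^e y: q\in Q,\ |e|\leq M\}.$$
Over fields, this puts into a single color class the quadruple $\{x,y,x+y,xy\}$ and the patterns $\{x,y,xy,(x+1)y\}$ and $\{x,y,x+y,y/x\}$. The last two were shown to be partition regular over $\N$ in \cite{Go,DLMRV}; see also \cite{Xi}. We record two further consequences.

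\begin{corollary}\label{finite}
For all $n,k\in\N$, the conclusion of Theorem \ref{main} holds for every $k$-coloring of every sufficiently large finite field.
\end{corollary}

\begin{corollary}\label{ratios}
For every finite coloring of $\N$ and every $M\in\N$ there are $b\in\N$ and a rational $r>0$ such that
$$\{b(r+i)^j: 0\leq i\leq M,\ |j|\leq M\}$$
is a monochromatic subset of $\N$.
\end{corollary}

Bergelson \cite{Be} found monochromatic sets $\{b(a+id)^j:0\leq i,j\leq M\}$; see also \cite{BBHS}. There the ratios differ by an uncontrolled number $d$. In Corollary \ref{ratios} they differ by exactly $1$, and this control is what drives the proof of our main results.

\subsection{Techniques}

The argument in \cite{Al} first arranges that adding lower order terms does not change colors, and it ends with a multiplicative Ramsey theorem. We exchange the roles of the two operations. We first arrange that \emph{multiplying} by earlier terms does not change colors, and we end with an \emph{additive} Ramsey theorem. This plan is suggested by the thick case of \cite{Bo}, where a multiplicatively thick color class reduces the two-color problem to a case analysis like the one for Schur's theorem. We show that in a unit-rich ring a suitable sequence exists for every coloring.

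Let $U$ be the group of units of $R$. For $u\in U$ and $e\in\Z^n$ put $u^e=(u^{e_1},\dots,u^{e_n})$. Elements of $U^n$ are multiplied coordinatewise, and $x_{<i}$ denotes $(x_1,\dots,x_{i-1})$.

\begin{definition}
A \textbf{system} of length $n$ consists of a bound $M\in\N$ and, for each $i\in[n]$,
\begin{enumerate}
\item a finite coloring $\chi_i$ of $U^n$ that does not depend on the $i$th coordinate;
\item for each $x_{<i}\in U^{i-1}$, a finite set $Q_i(x_{<i})\subset R$ containing $0$.
\end{enumerate}
We write $V_i$ for the set of $e\in\{-M,\dots,M\}^n$ with $e_1=\dots=e_i=0$.
\end{definition}

\begin{theorem}[Absorption]\label{absorb}
Let $R$ be unit-rich. For every system of length $n$ there is an $x\in U^n$ such that, for all $i\in[n]$, $q\in Q_i(x_{<i})$ and $e\in V_i$, we have $x_i+q\in U$ and
$$\chi_i\big(x\cdot(x_i+q)^e\big)=\chi_i(x).$$
\end{theorem}

In words, the coordinates after $x_i$ can be multiplied by powers of $x_i+q$ without any change of color, and $q$ may be, for example, any sum of earlier coordinates. This lets us delete the left factor of an innermost product in any ordered expression. For instance,
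$$x_1+(x_2+x_3)(x_4+x_5x_6),\qquad x_1+(x_2+x_3)(x_4+x_6),\qquad x_1+x_4+x_6$$
will have the same color. Eventually only sums remain, and these are handled by the finite unions theorem.

The main new ingredient in Theorem \ref{absorb} is Lemma \ref{key}, which removes the shift $q$ from $(x_i+q)^e$ for many exponent vectors $e$ at once. The set of shifts is prescribed and is not dilated, so the earlier coordinates are left undisturbed. In proving the lemma we use a scheme from \cite{Al}: conditions are secured one at a time, each with enough room to survive the shifts and rescalings needed for the later ones.

\section{Background information}

We need two classical Ramsey theorems. A \textbf{combinatorial line} in $\Sigma^L$ is obtained by choosing a nonempty $I\subseteq[L]$, fixing the letters outside $I$, and letting a common letter on $I$ range over $\Sigma$.

\begin{theorem}[Hales--Jewett \cite{HJ}]\label{hj}
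For every nonempty finite set $\Sigma$ and $k\in\N$ there is an $L$ such that every $k$-coloring of $\Sigma^L$ has a monochromatic combinatorial line.
\end{theorem}

The next statement is the finite form of the theorem of Milliken \cite{Mi} and Taylor \cite{Ta}. Theorem \ref{main} needs only the case $\ell=1$, which is the finite unions theorem.

\begin{theorem}[Milliken--Taylor]\label{mt}
For all $\ell,n,k\in\N$ there is an $N$ with the following property. For every $k$-coloring of the tuples $A_1<\dots<A_\ell$ of nonempty subsets of $[N]$, there are nonempty subsets $B_1<\dots<B_n$ of $[N]$ such that all tuples in which each $A_h$ is a union of some of the $B_i$ have the same color.
\end{theorem}

We also need two simple facts about unit-rich rings.

\begin{lemma}\label{rich}
Infinite fields and the ring of all algebraic integers are unit-rich.
\end{lemma}

\begin{proof}
We may assume $Q\neq\emptyset$. In an infinite field, take any $r\notin -Q$. In the algebraic integers, take a root $r$ of the monic polynomial $\prod_{q\in Q}(X+q)-1$. Then $r$ is an algebraic integer and each $r+q$ divides $1$.
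\end{proof}

From now on $R$ is a unit-rich ring with unit group $U$. The usual deduction of van der Waerden's theorem from Theorem \ref{hj} gives a version in which the common difference is a unit.

\begin{lemma}\label{vdw}
For every nonempty finite $Q\subset R$ and $k\in\N$ there is a finite set $\mathcal G\subset R\times U$ such that every $k$-coloring of $R$ is constant on $a+dQ$ for some $(a,d)\in\mathcal G$.
\end{lemma}

\begin{proof}
Take $L$ from Theorem \ref{hj} for the alphabet $Q$. Choose $g_1,\dots,g_L$ in turn so that $g_h+\sum_{i\in I}g_i\in U$ for all $I\subseteq[h-1]$. Every nonempty subset sum of the $g_h$ is then a unit. The map $w\mapsto\sum_h w_hg_h$ sends each of the finitely many combinatorial lines in $Q^L$ onto a set $a+dQ$, where $d$ is such a subset sum. Let $\mathcal G$ consist of these pairs $(a,d)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Prescribed shifts}

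The idea of the key lemma is visible in a small case. Given a $k$-coloring $\chi$ of $\Q_{>0}$, suppose that we want $r,z$ such that each of
$$\chi\big(z(r+q)\big)\qquad\text{and}\qquad\chi\big(z(r+q)^2\big)$$
is independent of $q\in\{0,1,2\}$. Either condition alone follows from van der Waerden's theorem: a suitable progression $a+dq$ gives $r=a/d$, with $z=d$ in the first case and $z=d^2$ in the second.

To get both, choose $W$ so that every $k$-coloring of $[W]$ has a monochromatic three-term progression. First find $r_0,z_0$ such that the vector
$$\big(\chi(dz_0(r_0+b))\big)_{d\in[W]}$$
is the same for all $b\in[W]$. This is a condition of the first kind. Next find $a,a+d,a+2d\in[W]$ on which $b\mapsto\chi(z_0(r_0+b)^2)$ is constant. Put $r=(r_0+a)/d$ and $z=z_0d^2$. Then
$$z(r+q)=dz_0(r_0+a+dq),\qquad z(r+q)^2=z_0(r_0+a+dq)^2,$$
so both conditions hold. The general case repeats this step.

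\begin{lemma}\label{key}
Let $k,m\in\N$, let $Q\subset R$ be finite with $0\in Q$, and let $V\subset\Z^m$ be finite. There is a finite set $\mathcal S\subset U\times U^m$ such that:
\begin{enumerate}
\item $r+q\in U$ for all $(r,z)\in\mathcal S$ and $q\in Q$;
\item for every $k$-coloring $\chi$ of $U^m$ there is an $(r,z)\in\mathcal S$ with
$$\chi\big(z\cdot(r+q)^e\big)=\chi\big(z\cdot r^e\big)\qquad\text{for all }q\in Q,\ e\in V.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $|V|$, for all $k$ and $Q$ simultaneously. If $V=\emptyset$, choose $r$ with $r+Q\subset U$ and let $\mathcal S=\{(r,(1,\dots,1))\}$.

Otherwise fix $f\in V$ and put $V'=V\setminus\{f\}$. Let $\mathcal G$ be given by Lemma \ref{vdw} for $Q$ and $k$, and set
$$Q'=\{0\}\cup\bigcup_{(a,d)\in\mathcal G}(a+dQ),\qquad k'=k^{|\mathcal G||V'|}.$$
Let $\mathcal S'$ be given by the induction hypothesis for $k',Q',V'$. Define
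$$\mathcal S=\Big\{\Big(\frac{r_0+a}{d},\ z_0\cdot d^f\Big):(r_0,z_0)\in\mathcal S',\ (a,d)\in\mathcal G\Big\}.$$
For such a pair $(r,z)$ and $q\in Q$, the element $r+q=(r_0+a+dq)/d$ is a unit, because $a+dq\in Q'$. This proves (1). Moreover,
\begin{equation}\label{eq:rescale}
z\cdot(r+q)^e=z_0\cdot(r_0+a+dq)^e\cdot d^{f-e}\qquad\text{for all }e\in\Z^m.
\end{equation}

Let $\chi$ be a $k$-coloring of $U^m$. Define a $k'$-coloring of $U^m$ by
$$\chi'(w)=\big(\chi(w\cdot d^{f-e})\big)_{(a,d)\in\mathcal G,\ e\in V'}.$$
Choose $(r_0,z_0)\in\mathcal S'$ so that, for each $e\in V'$, the color $\chi'(z_0\cdot(r_0+b)^e)$ is independent of $b\in Q'$. Now color $b\in Q'$ by $\chi(z_0\cdot(r_0+b)^f)$, and extend this arbitrarily to a $k$-coloring of $R$. Choose $(a,d)\in\mathcal G$ so that $a+dQ$ is monochromatic, and let $(r,z)$ be the resulting element of $\mathcal S$.

For $e=f$, the $\chi$-color of \eqref{eq:rescale} is independent of $q\in Q$ by the choice of $(a,d)$. For $e\in V'$, it is a fixed entry of $\chi'(z_0\cdot(r_0+a+dq)^e)$, so it is independent of $q$ by the choice of $(r_0,z_0)$. Since $0\in Q$, this proves (2).
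\end{proof}

The set $\mathcal S$ depends on the number of colors but not on the coloring. This allows us to treat all coordinates of a system at once.

\begin{proposition}\label{shifts}
For every system of length $N$ there is a $t\in U^N$ such that, for all $i\in[N]$, $q\in Q_i(t_{<i})$ and $e\in V_i$, we have $t_i+q\in U$ and
$$\chi_i\big(t\cdot(t_i+q)^e\big)=\chi_i\big(t\cdot t_i^e\big).$$
\end{proposition}

\begin{proof}
We induct on $N$. If $N=1$, then $V_1=\{0\}$, and we only need $t_1+Q_1\subset U$. This is possible because $R$ is unit-rich.

Let $N\geq2$. We index the coordinates of $U^{N-1}$ and $\Z^{N-1}$ by $2,\dots,N$, and we regard each $V_i$ as a subset of $\Z^{N-1}$ when convenient. Let $\mathcal S$ be given by Lemma \ref{key} for $Q_1$, $V_1$ and the number of colors of $\chi_1$. For $s=(r,z)\in\mathcal S$ and $u\in U^{N-1}$ write
$$s*u=(r,z_2u_2,\dots,z_Nu_N)\in U^N.$$
Define a system of length $N-1$, with the same bound $M$, by setting, for $2\leq i\leq N$,
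\begin{align*}
\chi_i'(u)&=\Big(\chi_i\big((s*u)\cdot z_i^e\big)\Big)_{s=(r,z)\in\mathcal S,\ e\in V_i},\\
Q_i'(u_2,\dots,u_{i-1})&=\bigcup_{s=(r,z)\in\mathcal S}z_i^{-1}Q_i\big((s*u)_{<i}\big).
\end{align*}
The coloring $\chi_i'$ is finite and does not depend on $u_i$, so this is indeed a system. Let $u$ be given by the induction hypothesis. Then choose $s=(r,z)\in\mathcal S$ satisfying Lemma \ref{key}(2) for the coloring
$$w\mapsto\chi_1(1,w_2u_2,\dots,w_Nu_N),$$
and put $t=s*u$.

The conclusion for $i=1$ holds by the choice of $s$, since $t_1=r$ and $\chi_1$ ignores the first coordinate. Let $i\geq2$, $q\in Q_i(t_{<i})$ and $e\in V_i$. Then $q'=q/z_i$ belongs to $Q_i'(u_2,\dots,u_{i-1})$, so $t_i+q=z_i(u_i+q')$ is a unit. Also,
$$t\cdot(t_i+q)^e=\Big(s*\big(u\cdot(u_i+q')^e\big)\Big)\cdot z_i^e.$$
The $\chi_i$-color of this point is the $(s,e)$ entry of
$$\chi_i'\big(u\cdot(u_i+q')^e\big)=\chi_i'\big(u\cdot u_i^e\big).$$
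It is therefore independent of $q$, as required.
\end{proof}

\subsection{Absorbing sequences}

To pass from Proposition \ref{shifts} to Theorem \ref{absorb}, we must also remove the factor $t_i^e$. We do this by taking the $x_j$ to be monomials in a much longer sequence $t$. Each monomial needs a variable of its own that occurs to the first power.

\begin{definition}
A \textbf{frame} of length $n$ in $\Z^N$ is a sequence $a=(a_1,\dots,a_n)$ of vectors in $\Z^N$ for which there are indices $p_1<\dots<p_n$ with
$$a_j(p_j)=1,\qquad a_j(i)=0\ \text{ for } i>p_j,\qquad a_l(p_j)=0\ \text{ for } l\neq j.$$
We call $p_j$ the $j$th \textbf{pivot} of $a$.
\end{definition}

The following lemma is a variant of the standard induction behind Deuber's theorem \cite{De}, in which we keep track of the pivots.

\begin{lemma}\label{frames}
For all $n,k,M\in\N$ there are an $N\in\N$ and a finite set $\mathcal A$ of frames of length $n$ in $\Z^N$ with the following property. Let $\varphi_1,\dots,\varphi_n$ be $k$-colorings of $(\Z^N)^n$ such that $\varphi_j$ does not depend on its $j$th argument. Then there is an $a\in\mathcal A$ with
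$$\varphi_j(a_1,\dots,a_j,\ a_{j+1}+e_{j+1}a_j,\dots,a_n+e_na_j)=\varphi_j(a_1,\dots,a_n)$$
for all $j\in[n]$ and all $e_{j+1},\dots,e_n\in\{-M,\dots,M\}$.
\end{lemma}

\begin{proof}
We induct on $n$. For $n=1$ take $N=1$ and $a_1=1$. For $n\geq2$, let $N'$ and $\mathcal A'$ work for $n-1,k,M$. Write the members of $\mathcal A'$ as $b=(b_2,\dots,b_n)$. Let $\Sigma=\{-M,\dots,M\}^{N'}$, take $L$ from Theorem \ref{hj} for $\Sigma$ and $k^{|\mathcal A'|}$ colors, and put $N=L+N'$. Each word $w\in\Sigma^L$ defines a linear map
$$\Phi_w:\Z^{N'}\to\Z^N,\qquad \Phi_w(v)=\big(\langle w_1,v\rangle,\dots,\langle w_L,v\rangle,\ v\big).$$
For $I\subseteq[L]$, let $\mathbf 1_I\in\Z^N$ be its indicator vector. Let $\mathcal A$ consist of all sequences
$$\big(\mathbf 1_I,\ \Phi_w(b_2),\dots,\Phi_w(b_n)\big),$$
where $\emptyset\neq I\subseteq[L]$, $b\in\mathcal A'$, and $w\in\Sigma^L$ has the letter $0$ at every position in $I$. Each such sequence is a frame. Its first pivot is $\max I$, where all the vectors $\Phi_w(b_l)$ vanish, and its other pivots are those of $b$ increased by $L$.

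Given $\varphi_1,\dots,\varphi_n$, color $w\in\Sigma^L$ by
$$\Big(\varphi_1\big(0,\Phi_w(b_2),\dots,\Phi_w(b_n)\big)\Big)_{b\in\mathcal A'}.$$
Take a monochromatic line $\{w^\sigma:\sigma\in\Sigma\}$, where $w^\sigma$ has the letter $\sigma$ on the set $I$. Put $w=w^0$ and $a_1=\mathbf 1_I$. Then
\begin{equation}\label{eq:line}
\Phi_{w^\sigma}(v)=\Phi_w(v)+\langle\sigma,v\rangle a_1.
\end{equation}
Apply the induction hypothesis to the colorings
$$(v_2,\dots,v_n)\mapsto\varphi_j\big(a_1,\Phi_w(v_2),\dots,\Phi_w(v_n)\big),\qquad 2\leq j\leq n,$$
to obtain $b\in\mathcal A'$, and put $a_l=\Phi_w(b_l)$ for $l\geq2$. Since $\Phi_w$ is linear, the conclusion holds for $j\geq2$.

For $j=1$, let $\sigma\in\Sigma$ have the entry $e_l$ at the pivot of $b_l$ for each $l\geq2$, and zeros elsewhere. Then $\langle\sigma,b_l\rangle=e_l$, so \eqref{eq:line} gives $\Phi_{w^\sigma}(b_l)=a_l+e_la_1$. The conclusion follows because $w^\sigma$ and $w$ have the same color and $\varphi_1$ ignores its first argument.
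\end{proof}

\begin{proof}[Proof of Theorem \ref{absorb}]
Fix a system of length $n$ with bound $M$, and suppose that each $\chi_j$ uses at most $k$ colors. Take $N$ and $\mathcal A$ from Lemma \ref{frames}. For $t\in U^N$, $v\in\Z^N$ and a frame $a$, write
$$t[v]=\prod_{i=1}^N t_i^{v(i)}\in U,\qquad t[a]=(t[a_1],\dots,t[a_n])\in U^n.$$

For $i\in[N]$, let $\mathcal P_i$ be the set of pairs $(a,j)$ such that $a\in\mathcal A$ and the $j$th pivot of $a$ is $i$. For such a pair,
$$t[a_j]=\mu_{a,j}(t)\,t_i,$$
where $\mu_{a,j}(t)$ is a monomial in $t_1,\dots,t_{i-1}$ with integer exponents. The elements $t[a_1],\dots,t[a_{j-1}]$ also depend only on $t_{<i}$, and $t_i$ occurs in no coordinate of $t[a]$ except the $j$th. Hence the following formulas define a system of length $N$ with bound $M$:
\begin{align*}
\widetilde\chi_i(t)&=\Big(\chi_j\big(t[a]\cdot\mu_{a,j}(t)^e\big)\Big)_{(a,j)\in\mathcal P_i,\ e\in V_j},\\
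\widetilde Q_i(t_{<i})&=\{0\}\cup\bigcup_{(a,j)\in\mathcal P_i}\mu_{a,j}(t)^{-1}\,Q_j\big(t[a_1],\dots,t[a_{j-1}]\big).
\end{align*}
Let $t$ be given by Proposition \ref{shifts} for this system. Next apply Lemma \ref{frames} to
$$\varphi_j(v_1,\dots,v_n)=\chi_j(t[v_1],\dots,t[v_n]).$$
We obtain a frame $a\in\mathcal A$, with pivots $p_1<\dots<p_n$, such that $x=t[a]$ satisfies
\begin{equation}\label{eq:monomial}
\chi_j(x\cdot x_j^e)=\chi_j(x)\qquad\text{for all }j\in[n],\ e\in V_j.
\end{equation}

Fix $j\in[n]$, $q\in Q_j(x_{<j})$ and $e\in V_j$. Put $i=p_j$ and $\mu=\mu_{a,j}(t)$. Then $q/\mu\in\widetilde Q_i(t_{<i})$, so
$$x_j+q=\mu(t_i+q/\mu)\in U.$$
Let $\tilde e\in\Z^N$ have the entry $e_l$ at position $p_l$ for each $l>j$, and zeros elsewhere. Its first $i$ entries vanish and all its entries are at most $M$ in absolute value. Since $a$ is a frame, for every $u\in U$ we have
$$(t\cdot u^{\tilde e})[a]=x\cdot u^e\qquad\text{and}\qquad\mu_{a,j}(t\cdot u^{\tilde e})=\mu.$$
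Thus the $(a,j,e)$ entry of $\widetilde\chi_i(t\cdot u^{\tilde e})$ is $\chi_j(x\cdot(\mu u)^e)$. By the choice of $t$, this entry is the same for $u=t_i+q/\mu$ as for $u=t_i$. That is,
$$\chi_j\big(x\cdot(x_j+q)^e\big)=\chi_j(x\cdot x_j^e).$$
Together with \eqref{eq:monomial}, this proves the theorem.
\end{proof}

\subsection{Nested expressions}

Fix $Q$ and $M$. In this subsection an expression means a $(Q,M)$-expression. There are only finitely many of these in a given finite set of variables, since no variable is used twice. Call a tuple $(E_1,\dots,E_\ell)$ of expressions \textbf{increasing} if $\supp E_1<\dots<\supp E_\ell$. Write $x_A=\sum_{i\in A}x_i$.

The \textbf{core} of an expression records the variables that remain when all left factors are deleted. It is defined recursively by
\begin{align*}
\core(X_i)&=\{i\},\\
\core(F+G)&=\core F\cup\core G,\\
\core\big((F+q)^e\cdot G\big)&=\core G.
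\end{align*}
It is a nonempty subset of the support.

\begin{proposition}\label{core}
For every $N,\ell\in\N$ and every finite coloring $c$ of $R^\ell$ there is an $x\in U^N$ such that:
\begin{enumerate}
\item $x_B-x_A\in U$ for all nonempty subsets $A<B$ of $[N]$;
\item $E(x)\in U$ for every expression $E$ in $X_1,\dots,X_N$;
\item for every increasing tuple of such expressions,
$$c\big(E_1(x),\dots,E_\ell(x)\big)=c\big(x_{\core E_1},\dots,x_{\core E_\ell}\big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
We define a system of length $N$ with bound $M$. Let
$$Q_j(x_{<j})=\Big\{q+\sum_{i<j}\varepsilon_ix_i: q\in Q,\ \varepsilon_i\in\{-1,0,1\}\Big\}.$$
Let $\chi_j(x)$ record the color $c(E_1(x),\dots,E_\ell(x))$ for every increasing tuple not involving $X_j$. Let it also record, for every expression $E$ not involving $X_j$, whether $E(x)$ is a unit. This is a finite coloring that does not depend on $x_j$. Take $x$ from Theorem \ref{absorb}. The definition of $Q_j$ gives (1), and it shows that $x_A\in U$ for every nonempty $A$.

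We prove (2) and (3) by induction on the total number of uses of rule (3) in the expressions concerned. An expression $E$ that does not use this rule is a sum of distinct variables, so $E(x)=x_{\core E}$. This settles the base case.

Suppose that $E$ uses rule (3). Choose a subexpression $(F+q)^m\cdot G$ of $E$ in which neither $F$ nor $G$ uses it. Then $F$ and $G$ are the sums of the variables indexed by some sets $A<B$. Let $E'$ be obtained from $E$ by replacing this subexpression with $G$. Supports only shrink under this replacement, so $E'$ is an expression. It has the same core as $E$ and uses rule (3) one time fewer.

Put $j=\max A$ and $q'=q+x_{A\setminus\{j\}}\in Q_j(x_{<j})$. Let $e\in V_j$ be equal to $m$ on $B$ and to $0$ elsewhere. The variables indexed by $B$ occur in $E'$ only inside $G$, and so
$$E(x)=E'\big(x\cdot(x_j+q')^e\big).$$
The expression $E'$ does not involve $X_j$, and $\chi_j(x\cdot(x_j+q')^e)=\chi_j(x)$. Therefore $E(x)$ is a unit if and only if $E'(x)$ is. This gives the inductive step for (2).

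If $E$ belongs to an increasing tuple, then the other members involve no variable indexed by $A\cup B$. Hence they take the same values at $x$ and at $x\cdot(x_j+q')^e$. Replacing $E$ by $E'$ gives an increasing tuple that does not involve $X_j$. The same equality of $\chi_j$-colors shows that this replacement does not change the $c$-color of the tuple at $x$. This gives the inductive step for (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $c$ be a $k$-coloring of $R^\ell$. Take $N$ from Theorem \ref{mt} for $\ell,n,k$, and take $x\in U^N$ from Proposition \ref{core}. Apply Theorem \ref{mt} to the coloring
$$(A_1,\dots,A_\ell)\mapsto c(x_{A_1},\dots,x_{A_\ell})$$
to obtain $B_1<\dots<B_n$. We claim that $y=(x_{B_1},\dots,x_{B_n})$ is the required sequence. Its entries are distinct by Proposition \ref{core}(1).

Given an expression $E$ in $n$ variables, substitute $\sum_{h\in B_i}X_h$ for its $i$th variable. Because the blocks are increasing, the result is an expression $\widehat E$ in $X_1,\dots,X_N$. It satisfies
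$$\widehat E(x)=E(y),\qquad\supp\widehat E=\bigcup_{i\in\supp E}B_i,\qquad\core\widehat E=\bigcup_{i\in\core E}B_i.$$
In particular $E(y)$ is a unit. If $(E_1,\dots,E_\ell)$ is increasing, then so is $(\widehat E_1,\dots,\widehat E_\ell)$, and Proposition \ref{core}(3) gives
$$c\big(E_1(y),\dots,E_\ell(y)\big)=c\big(x_{\core\widehat E_1},\dots,x_{\core\widehat E_\ell}\big).$$
The cores on the right form an increasing tuple of unions of blocks. So this color does not depend on $E_1,\dots,E_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{rich} we may apply Theorem \ref{general} with $Q=\{0\}$ and $M=\ell=1$. For $R=\Q$, assume $n\geq2$ and refine the coloring by sign. Then $x_1$, $x_2$ and $x_1x_2$ are nonzero and have the same sign, so the whole monochromatic set is positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
For fixed $n$ and $k$, the existence of the configuration is a first order statement about a field with $k$ unary predicates. If it failed for arbitrarily large colored finite fields, it would fail in an infinite ultraproduct of them. This contradicts Theorem \ref{main}.
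\end{proof}

\begin{proof}[Proof of Corollary \ref{ratios}]
Let $c$ be a finite coloring of $\N$ and let $\mathcal U$ be a nonprincipal ultrafilter on $\N$. Color each positive rational $u$ by $\lim_{m\to\mathcal U}c(m!\,u)$, and give all other rationals one new color. Apply Theorem \ref{general} with $n=2$, $\ell=1$ and $Q=\{0,\dots,M\}$. As above, $x_1$ and $x_2$ are positive. The finitely many numbers $(x_1+i)^jx_2$ have the same color, so for some $m$ their products with $m!$ are positive integers of the same $c$-color. Take $r=x_1$ and $b=m!\,x_2$.
\end{proof}

\section{Concluding remarks}

We do not know whether Theorem \ref{main} holds over $\N$. Theorem \ref{general} does not. Color each positive integer by its last nonzero digit in base $3$. For any $x,y\in\N$, one of $x,x+1,x+2$ is congruent to $2$ modulo $3$, and multiplying $y$ by that number changes its color. So $\{y,xy,(x+1)y,(x+2)y\}$ is never monochromatic. The same coloring shows that $r$ cannot always be an integer in Corollary \ref{ratios}, and that the division by $d$ in Lemma \ref{key} cannot be avoided.

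This obstruction disappears when the only shifts are $0$ and $1$. A first test for an integer version of our method is therefore whether every finite coloring of $\N^2$ contains a monochromatic set
$$\{(u,v),\ (ru,v),\ ((r+1)u,v),\ (u,rv),\ (u,(r+1)v)\}$$
with an integer $r\geq2$.

The other open problem is to drop the condition $\supp F<\supp G$ in Definition \ref{def:ordered} and require only disjoint supports. Of the seventeen polynomials that can be built from three variables using each at most once, Theorem \ref{main} covers all but $x_2(x_1+x_3)$. In that expression $x_2$ multiplies an earlier variable as well as a later one. Theorem \ref{absorb} does not apply, because $\chi_2$ is not allowed to depend on $x_2$.

\end{document}
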